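# Matrix Order Indices for Fractional Statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The largest possible order indices of reduced density matrices are determined for particles on a line with an arbitrary exchange phase $e^{\mathrm i\pi\kappa}$, $0\le\kappa\le1$. The result covers all states, all orders, and both the spectral and the Hilbert–Schmidt norm. Its two endpoints are the known bounds for bosons and fermions. For $\kappa\le1/2$, every index is at most $1-\kappa$. For $\kappa\ge1/2$, the even spectral indices and all Hilbert–Schmidt indices are at most $1/2$, while the spectral index of order $2p-1$ is at most $(p-\kappa)/(2p-1)$. Explicit states attain each of these values. Thus the distinction between even and odd orders, typical of fermions, sets in exactly at the semion point $\kappa=1/2$.

## 1. Introduction

Order in a many-body system shows itself in the growth of the largest eigenvalues of reduced density matrices [1–3]. Yukalov [4] measured this growth by the matrix order index $\ln\|\hat M\|/\ln|{\rm Tr}\,\hat M|$, which registers mid-range as well as long-range order (see the review [5]). For the $p$-particle density matrix, the spectral norm gives an index $\omega_p$. The Hilbert–Schmidt norm, called the trace norm in [4], gives an index $\omega_p'$. Bosons obey only the general bound $\omega_p\le1$. For fermions, the estimates of Yang [2] and Bell [6] give, in the limit of many particles [4],
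$$
\omega_{2p}\le\frac12,\qquad \omega_{2p-1}\le\frac{p-1}{2p-1}. \tag{1}
$$
The fermionic bound $\omega_p'\le1/2$ is due to Christiansen [7] for $p=2$ and to Visconti [8] for all $p$. Reuvers [9] has recently found the leading coefficient of the largest fermionic eigenvalue. The extremal indices are therefore known for both standard statistics.

On a line, the exchange phase can take any value [10,11]. Density matrices of such anyons have been studied for particular Hamiltonians, mostly at order $p=1$ [12–15]. The following questions do not appear to have been answered: (i) How large can the indices of higher orders be in an arbitrary anyon state? (ii) How does the difference between even and odd orders in (1) arise between the Bose and Fermi points? (iii) How do the answers depend on the norm?

The present paper answers these questions for every exchange phase. For $p=1$, the extremal exponent agrees with Luttinger-liquid theory [12] and is close in spirit to Matsaev's theorem on triangular operators [16]. The substance of the work lies in the orders $p\ge2$, where the answer is not a linear interpolation between the Bose and Fermi values. In section 2, the density matrices are defined and the theorem is stated. In section 3, the Hilbert–Schmidt norms are bounded by means of two copies of the system. Section 4 treats the spectral norms left over by this argument. Extremal states are constructed in section 5, and the resulting classification is given in section 6.

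## 2. Anyon density matrices

Let $0\le\kappa\le1$, and put
$$
q=e^{\mathrm i\pi\kappa},\qquad \delta=1-\kappa .
$$
Complex conjugation reduces all other phases to these. The anyon field is $\psi(x)=q^{\hat N_{<x}}\psi_B(x)$, where $\psi_B$ is a Bose field and $\hat N_{<x}$ counts the particles to the left of $x$ [10].

Let $\Gamma_n$ be the set of $n$-point subsets $\{x_1<\dots<x_n\}$ of the line, with Lebesgue measure. A pure state is a unit vector $\Psi\in L^2(\Gamma_N)$. Denote by $[R,X]$ the number of pairs $(r,x)\in R\times X$ with $r<x$. On ordered arguments, the $p$-particle density matrix of the field $\psi$ is
$$
\gamma_p=M_pM_p^*,\qquad M_p(X,R)=q^{[R,X]}\,\Psi(R\cup X), \tag{2}
$$
where $X\in\Gamma_p$ and $R\in\Gamma_{N-p}$. Its trace is $\binom Np$, and $\gamma_0=1$.

The matrix $\hat\rho_p$ of [4] is defined on all orderings of the arguments, which differ only by phases. Its nonzero eigenvalues are thus $p!$ times those of $\gamma_p$. With $\|\gamma\|'=({\rm Tr}\,\gamma^2)^{1/2}$, the indices are
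$$
\omega_p=\frac{\ln(p!\,\|\gamma_p\|)}{\ln[N!/(N-p)!]},\qquad
\omega_p'=\frac{\ln(p!\,\|\gamma_p\|')}{\ln[N!/(N-p)!]} .
$$
For $\kappa=0$ and $\kappa=1$, Eq. (2) gives the usual Bose and Fermi matrices. Their spectra are invariant under one-particle unitaries, so these two cases include any space dimension and spin.

Define the exponents
$$
\alpha_p=\begin{cases}p\,\delta, & \kappa\le1/2,\\[2pt]
p\,\delta+(1-2\delta)\lfloor p/2\rfloor, & \kappa\ge1/2,\end{cases}
\qquad \alpha_p'=p\,\max\{\delta,1/2\}. \tag{3}
$$
For $\kappa\ge1/2$, this means $\alpha_{2p}=p$ and $\alpha_{2p-1}=p-\kappa$.

**Theorem.** *For every $p\ge1$ and $0\le\kappa\le1$, there are constants $c,C,b>0$ such that, for all sufficiently large $N$,*
$$
cN^{\alpha_p}\le\sup\|\gamma_p\|\le CN^{\alpha_p}(\ln N)^b, \tag{4}
$$
$$
cN^{\alpha_p'}\le\sup\|\gamma_p\|'\le CN^{\alpha_p'}(\ln N)^b. \tag{5}
$$
*The suprema are over all pure or mixed $N$-particle states. For $\kappa\ne1/2$, the logarithms can be omitted, except possibly in (4) when $p$ is odd and $1/2<\kappa<1$.*

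Norms are convex, so it suffices to consider pure states. Below, $c$ and $C$ denote positive constants depending only on $p$ and $\kappa$.

## 3. Hilbert–Schmidt indices

All orders can be treated together through the polynomial
$$
g(z)=\sum_{p=0}^N z^p\,{\rm Tr}\,\gamma_p^2 .
$$
We bound it first on two rays, and then on the positive axis between them.

**Lemma 1.** *For every state and every $r\ge0$,*
$$
|g(re^{\pm\mathrm i\pi\delta})|\le(1+r)^N. \tag{6}
$$

*Proof.* By (2), ${\rm Tr}\,\gamma_p^2$ is the integral, over $X,Y\in\Gamma_p$ and $R,R'\in\Gamma_{N-p}$, of
$$
q^{[R,X]-[R,Y]-[R',X]+[R',Y]}\;\Psi(R\cup X)\Psi(R'\cup Y)\,\overline{\Psi(R\cup Y)\Psi(R'\cup X)} .
$$
Almost everywhere, the four sets are disjoint. Let $W=\{w_1<\dots<w_{2N}\}$ be their union. For $\sigma\in\{+,-\}^{2N}$ with $N$ signs of each kind, put
$$
\Phi_W(\sigma)=\Psi(\{w_j:\sigma_j=+\})\,\Psi(\{w_j:\sigma_j=-\}),
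$$
and put $\Phi_W(\sigma)=0$ for other $\sigma$. Then $\int\|\Phi_W\|^2dW=1$.

A partition of $W$ into $R,X,Y,R'$ is encoded by two sign sequences, with $(\sigma_j,\sigma_j')$ equal to $(+,+)$, $(+,-)$, $(-,+)$, $(-,-)$ on the respective sets. The product of wave functions becomes $\Phi_W(\sigma)\overline{\Phi_W(\sigma')}$. The exponent of $q$ becomes
$$
\sum_{w_j\in R}h_j-\sum_{w_j\in R'}h_j,\qquad h_j=[w_j,X]-[w_j,Y].
$$

To keep track of $h_j$, introduce the space $\ell^2(\mathbb Z)$ with the operators $H|h\rangle=h|h\rangle$ and $U|h\rangle=|h+1\rangle$. Let $L_j$ act on this space and on the $j$-th sign as
$$
L=\begin{pmatrix}q^{H}&\zeta U^{-1}\\ \zeta U&q^{-H}\end{pmatrix},
$$
with rows labelled by $\sigma_j'$ and columns by $\sigma_j$. This matrix is of the type familiar from the lattice sine-Gordon model [17].

Apply $L_1\cdots L_{2N}$ to $|0\rangle$. Each point of $X$ raises $h$, each point of $Y$ lowers it, and both contribute a factor $\zeta$. The points of $R$ and $R'$ contribute $q^{h_j}$ and $q^{-h_j}$. Hence
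$$
g(\zeta^2)=\int\langle\Phi_W\otimes0|\,L_1\cdots L_{2N}\,|\Phi_W\otimes0\rangle\,dW .
$$
The diagonal entries of $L^*L$ equal $1+|\zeta|^2$, and its upper off-diagonal entry is $(q\zeta+\bar\zeta)U^{-1}q^{-H}$. The latter vanishes when $\zeta^2=re^{\mathrm i\pi\delta}$. Then $\|L_j\|=\sqrt{1+r}$, which proves (6) on one ray. The other ray follows because $g$ has real coefficients. ∎

Let $\delta>0$. The function $g(w^{2\delta})$ is holomorphic for ${\rm Re}\,w>0$, continuous up to the boundary, and of polynomial growth. The logarithm of the modulus of such a function does not exceed the Poisson integral of its boundary values [18]. At $w=r^{1/(2\delta)}$, Lemma 1 therefore gives
$$
\ln g(r)\le NP(r),\qquad P(r)=\frac2\pi\int_0^\infty\frac{\ln(1+ry^{2\delta})}{1+y^2}\,dy .
$$
For $\delta=0$, this is Lemma 1 itself. Since the coefficients of $g$ are nonnegative,
$$
{\rm Tr}\,\gamma_p^2\le r^{-p}e^{NP(r)}\qquad(r>0).
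$$

If $\delta<1/2$, the inequality $\ln(1+t)\le t$ gives $P(r)\le r/\cos\pi\delta$. Optimizing over $r$, we obtain
$$
{\rm Tr}\,\gamma_p^2\le\left(\frac{eN}{p\cos\pi\delta}\right)^{p}\qquad(\kappa>1/2). \tag{7}
$$
If $\delta>1/2$, replacing $1+y^2$ by $y^2$ gives $P(r)\le2r^{1/(2\delta)}/\sin(\pi/2\delta)$, whence
$$
{\rm Tr}\,\gamma_p^2\le\left(\frac{eN}{p\,\delta\sin(\pi/2\delta)}\right)^{2\delta p}\qquad(\kappa<1/2). \tag{8}
$$
If $\delta=1/2$, splitting the integral at $y=1/r$ gives $P(r)\le Cr\ln(1/r)$ for $r\le1/2$. The choice $r=1/(N\ln N)$ yields
$$
{\rm Tr}\,\gamma_p^2\le C(N\ln N)^p\qquad(\kappa=1/2). \tag{9}
$$

This proves the upper bound in (5). Because $\|\gamma_p\|\le\|\gamma_p\|'$, it also proves the upper bound in (4) when $\kappa\le1/2$ or $p$ is even. For $\kappa=1$, the required estimate $\|\gamma_p\|\le CN^{\lfloor p/2\rfloor}$ is Bell's theorem [6,3].

## 4. Spectral indices

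It remains to treat odd $p$ for $0<\delta<1/2$. Bell's method uses the anticommutator of an odd Fermi operator with its adjoint, in which the terms of highest order cancel. For anyons they do not cancel, but we shall restore the cancellation by averaging over modulations. In this section, $A\lesssim B$ means $A\le C(\ln N)^bB$, with $b$ depending only on $p$.

### 4.1 Reduction to a chain

Cut the line into equal intervals, called sites. Consider the functions $\Psi$ of bounded support that depend only on the occupied sites and vanish when two particles share a site. As the site length varies, these are dense in $L^2(\Gamma_N)$, and $\gamma_p$ is continuous in $\Psi$. It is therefore enough to work on a finite chain, with estimates independent of its length.

A vector $\varphi$ is now a function on sets of sites. Put $(a_x\varphi)(R)=q^{[R,x]}\varphi(R\cup x)$ for $x\notin R$, and $(a_x\varphi)(R)=0$ otherwise. Then
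$$
a_ya_x^\dagger=q^{{\rm sgn}(y-x)}a_x^\dagger a_y\quad(x\ne y),\qquad a_xa_x^\dagger=1-a_x^\dagger a_x . \tag{10}
$$
If $x$ and $y$ lie in an interval $I$, both $a_x^\dagger a_y$ and $a_ya_x^\dagger$ commute with $a_z$ and $a_z^\dagger$ for $z\notin I$. With
$$
a_X=a_{x_p}\cdots a_{x_1},\qquad A_f=\sum_Xf(X)\,a_X,
$$
the norm $\|\gamma_p\|$ is the maximum of $\|A_f\varphi\|^2$ over unit $f\in\ell^2$.

We first treat states in which the particles are spread out. Let $B$ be a nondecreasing map from the sites to $\{0,\dots,N\}$, and call its level sets blocks. Put $m=\lceil(p+1)\log_2N\rceil$. Let $\mathcal H$ be the span of the configurations with at most $m$ particles in each block. This space is invariant under every $a_x$. If $X$ runs over sets of $j$ points, each confined to a prescribed block, then
$$
\sum_X\|a_X\varphi\|^2\le m^j\|\varphi\|^2\qquad(\varphi\in\mathcal H). \tag{11}
$$

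### 4.2 Separated particles

Let $2^n$ be the least power of two exceeding $N$. Take $j\le p$ and a tuple $\ell=(\ell_1,\dots,\ell_j)$ of powers of two not exceeding $2^n$. Consider disjoint intervals of sites $I_1<\dots<I_j$ such that $B(I_i)$ lies within $\ell_i$ consecutive integers. Let $\lambda(\ell)$ be the maximum of $\|A_f\varphi\|^2$ over all such intervals, all unit $f$ supported in $I_1\times\dots\times I_j$, and all unit $\varphi\in\mathcal H$.

For $s=1,\dots,n$, let $\nu_s$ be the number of entries $\ell_i\ge2^s$, and set
$$
\theta(\ell)=\prod_s2^{(1-2\delta)\lfloor\nu_s/2\rfloor},\qquad
\Theta(\ell)=\theta(\ell)\prod_i\ell_i^{\delta}=\prod_s2^{\alpha_{\nu_s}} .
$$
Two properties follow from the definition.

(a) Decreasing or deleting entries does not increase $\theta$.

(b) Deleting an entry $\ell_i$ divides $\theta$ by at most $\ell_i^{1-2\delta}$. It divides $\theta$ by exactly this factor if $j$ is even and $\ell_i$ is a smallest entry.

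**Lemma 2.** *One has $\lambda(\ell)\lesssim\Theta(\ell)$.*

*Proof.* We use induction on $j$, the case $j=0$ being trivial.

*Choice of weights.* For $0<\beta<1$ and $k>0$, let
$$
w_\beta(k)=k^{\beta-1}\,\frac{\sin^2(k/2)}{(k/2)^2}.
$$
The second factor is the Fourier transform of $(1-|u|)_+$. Hence
$$
K_\beta(r)\equiv\int_0^\infty w_\beta(k)e^{\mathrm ikr}dk
=\Gamma(\beta)\int_{-1}^1\frac{1-|u|}{|r+u|^{\beta}}\,e^{\mathrm i\pi\beta\,{\rm sgn}(r+u)/2}\,du .
$$
For a nonzero integer $r$, the argument of $K_\beta(r)$ is thus $\pi\beta\,{\rm sgn}(r)/2$.

Assign $(\beta_i,\eta_i)=(\delta,-1)$ to each variable, with one exception. If $j$ is even, choose an index $i_0$ with smallest $\ell_i$ and assign to it $(\beta_{i_0},\eta_{i_0})=(1-\delta,+1)$. Write $K_i=K_{\beta_i}$. In either case,
$$
\prod_i\eta_i=-1,\qquad q^{{\rm sgn}\,r}K_i(-\eta_ir)=\eta_iK_i(\eta_ir)\quad(r\in\mathbb Z\setminus\{0\}). \tag{12}
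$$

Choose intervals, $f$, and $\varphi$ attaining $\lambda(\ell)$. Define
$$
f_k(X)=f(X)\,e^{\mathrm i\sum_i\eta_ik_iB(x_i)},\qquad F(k)=\|A_{f_k}\varphi\|^2,\qquad
Q=\int_{k_i>0}F(k)\prod_iw_{\beta_i}(k_i)\,dk .
$$
For a proper subset $E$ of the variables, define $Q_E$ as the maximum of the analogous integral over unit functions on $\prod_{i\in E}I_i$ and unit vectors of $\mathcal H$. Put $Q_\emptyset=1$.

*Lower bound for $Q$.* The function $F$ is a trigonometric polynomial of degree less than $\ell_i$ in $k_i$, and $0\le F\le F(0)=\lambda(\ell)$. Bernstein's inequality gives $|\partial_iF|\le\ell_i\lambda(\ell)$. Therefore $F\ge\lambda(\ell)/2$ when all $0\le k_i\le1/(2j\ell_i)$, and
$$
\lambda(\ell)\le CQ\prod_i\ell_i^{\beta_i}. \tag{13}
$$

*Cancellation of the highest order.* Write $r_i=B(y_i)-B(x_i)$, and let brackets denote the expectation in $\varphi$. The intervals are disjoint, so
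$$
Q=\sum_{X,Y}\overline{f(X)}f(Y)\Big\langle\prod_iK_i(\eta_ir_i)\,a_{x_i}^\dagger a_{y_i}\Big\rangle .
$$
Integrating $\|A_{f_{-k}}^\dagger\varphi\|^2$ with the same positive weights gives
$$
0\le\sum_{X,Y}\overline{f(X)}f(Y)\Big\langle\prod_iK_i(-\eta_ir_i)\,a_{y_i}a_{x_i}^\dagger\Big\rangle . \tag{14}
$$
By (10) and (12), the $i$-th factor in (14) equals
$$
\eta_iK_i(\eta_ir_i)\,a_{x_i}^\dagger a_{y_i}+K_i(0)\,1_{x_i=y_i}+e_i(x_i,y_i)\,a_{x_i}^\dagger a_{y_i}.
$$
Here $|e_i|\le2K_i(0)$, and $e_i=0$ unless $x_i$ and $y_i$ are in the same block. Expand the product. The term using the first summand in every factor is $-Q$.

In any other term, let $E$, $D_1$, and $D_2$ be the sets of variables using the first, second, and third summand. Fix $X_{D_1}=Y_{D_1}$, $X_{D_2}$, and $Y_{D_2}$. Apart from bounded coefficients, the sum over the remaining variables is a weighted integral of
$$
\langle A_{u_k}a_{X_{D_2}}\varphi,\;A_{v_k}a_{Y_{D_2}}\varphi\rangle,\qquad u=f(X_{D_1},X_{D_2},\cdot),\quad v=f(X_{D_1},Y_{D_2},\cdot).
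$$
By the Schwarz inequality, this integral has modulus at most
$$
Q_E\,\|u\|\,\|v\|\,\|a_{X_{D_2}}\varphi\|\,\|a_{Y_{D_2}}\varphi\| .
$$
Sum over $X_{D_2}$ and $Y_{D_2}$ within common blocks, using the Schwarz inequality and (11). Then sum over the blocks and over $X_{D_1}$, using $\|f\|=1$. The term is at most $Cm^jQ_E$. Thus (14) implies
$$
Q\lesssim\max_EQ_E . \tag{15}
$$

*Upper bound for $Q_E$.* The Fejér kernel $V_l(k)=l^{-1}|\sum_{t=1}^le^{\mathrm ikt}|^2$ is at least $4l/\pi^2$ for $|k|\le\pi/l$. Consequently, for $0<|k|\le\pi$, the $2\pi$-periodization of $w_\beta$ is at most
$$
C|k|^{\beta-1}\le C\sum_{l=1,2,4,\dots}l^{-\beta}V_l(k).
$$
Let $u$ be a unit function of the variables in $E$, and let $\phi\in\mathcal H$ be a unit vector. Comparing Fourier coefficients gives
$$
\int_{[-\pi,\pi]^E}\|A_{u_k}\phi\|^2\prod_{i\in E}V_{l_i}(k_i)\frac{dk_i}{2\pi}
=\frac1{\prod_il_i}\sum_{t\in\mathbb Z^E}\|A_{u\chi_t}\phi\|^2,
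$$
where $\chi_t$ is the indicator of the conditions $t_i\le B(x_i)<t_i+l_i$. Each $X$ is counted by $\prod_il_i$ of these indicators. The right-hand side is therefore at most $\lambda\big((\min\{l_i,\ell_i\})_{i\in E}\big)$. The terms with $l_i>\ell_i$ form geometric series, and each $l_i\le\ell_i$ takes at most $n+1$ values. Hence
$$
Q_E\lesssim\max_{l_i\le\ell_i}\ \lambda(l)\prod_{i\in E}l_i^{-\beta_i}
\lesssim\max_{l_i\le\ell_i}\ \theta(l)\prod_{i\in E}l_i^{\delta-\beta_i}, \tag{16}
$$
the last step being the induction hypothesis.

For odd $j$, the last expression is at most $\theta(\ell)$, by (a). For even $j$, properties (a) and (b) bound it by the value of $\theta$ on $\ell$ with $\ell_{i_0}$ deleted, whether or not $i_0\in E$. By (b), this value is $\theta(\ell)\,\ell_{i_0}^{-(1-2\delta)}$. In both cases, multiplication by $\prod_i\ell_i^{\beta_i}$ gives $\Theta(\ell)$. Equations (13), (15), and (16) complete the induction. ∎

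### 4.3 Arbitrary positions

Now let $f$ be any function of $p$ ordered sites. To each $X$, assign dyadic subintervals $J_1,\dots,J_p$ of $\{0,\dots,2^n-1\}$ as follows. If $x_i$ shares its block with another point of $X$, put $J_i=\{B(x_i)\}$. Otherwise, let $J_i$ be the largest dyadic interval containing $B(x_i)$ and no other $B(x_j)$.

Let $f_J$ be the restriction of $f$ to the sets $X$ with a given tuple $J$, and put $\Theta(J)=\Theta(|J_1|,\dots,|J_p|)$. Fix the variables that share blocks. The others range over disjoint intervals, so Lemma 2 applies to them. Sum over the fixed variables by the triangle inequality, the Schwarz inequality, and (11). Since entries equal to $1$ do not affect $\Theta$, we get
$$
\|A_{f_J}\varphi\|^2\lesssim\Theta(J)\,\|f_J\|^2\|\varphi\|^2\qquad(\varphi\in\mathcal H).
$$

We next estimate $\sum_J\Theta(J)$. Call a dyadic interval crowded if it contains at least two of the labels $B(x_i)$, counted with multiplicity. Among the intervals of length $2^s$, let $\mu_s$ be crowded. Exactly $\nu_s$ of them contain a single label, so $\nu_s+2\mu_s\le p$.

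The tuple $J$ is determined by stating, successively for $s=n,\dots,1$, how many labels of each crowded interval go to its left half. At level $s$, there are $2^{\mu_s}$ choices that separate no labels. Together with the factor of $\Theta$ belonging to this level, they contribute
$$
2^{\mu_s+\alpha_{\nu_s}}=2^{\alpha_{\nu_s+2\mu_s}}\le2^{\alpha_p}.
$$
Labels are separated at no more than $p-1$ levels, and each such level contributes at most $2^{p+\alpha_p}$. Summing over the positions of these levels, we find
$$
\sum_J\Theta(J)\le C(n+1)^{p-1}2^{n\alpha_p}\lesssim N^{\alpha_p}.
$$
The triangle and Schwarz inequalities, applied to $f=\sum_Jf_J$, now give
$$
\|A_f\varphi\|^2\lesssim N^{\alpha_p}\|f\|^2\|\varphi\|^2\qquad(\varphi\in\mathcal H), \tag{17}
$$
uniformly in the choice of blocks.

### 4.4 Arbitrary states

Let $\varphi$ be any normalized $N$-particle state, and let $\|f\|=1$. We use a random half of the particles to mark the block boundaries. For a set $Z$ of sites, define
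$$
\varphi_Z(S)=2^{-N/2}\varphi(S\cup Z)\,1_{S\cap Z=\emptyset},\qquad f_Z(X)=q^{[Z,X]}f(X).
$$
Then $\sum_Z\|\varphi_Z\|^2=1$. Each remaining configuration of $N-p$ particles has $2^{N-p}$ subsets $Z$, so
$$
\|A_f\varphi\|^2=2^p\sum_Z\|A_{f_Z}\varphi_Z\|^2 . \tag{18}
$$

For each $Z$, take $B(x)=[Z,x]$, and split $\varphi_Z=\varphi_Z'+\varphi_Z''$ into its parts in $\mathcal H$ and $\mathcal H^\perp$. A configuration contributes to $\varphi_Z''$ only if $Z$ misses $m+1$ consecutive particles. For a uniformly random subset of $N$ ordered particles, this has probability at most $N2^{-m-1}$. Therefore
$$
\sum_Z\|\varphi_Z''\|^2\le N^{-p}.
$$
Apply (17) to $\varphi_Z'$, and the trace bound $\|A_{f_Z}\varphi_Z''\|^2\le N^p\|\varphi_Z''\|^2$ to the rest. Equation (18) gives $\|A_f\varphi\|^2\lesssim N^{\alpha_p}$. All upper bounds of the theorem are now proved.

## 5. Extremal states

### 5.1 Sutherland state

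On the interval $[0,1]$, take the Sutherland wave function [19], whose relation to fractional statistics is discussed in [20]:
$$
\Psi_N(S)=\Big(\frac{N!}{\mathcal Z_N}\Big)^{1/2}\prod_{s<s'}|2\sin\pi(s'-s)|^\kappa,\qquad
\mathcal Z_N=\frac{\Gamma(1+N\kappa)}{\Gamma(1+\kappa)^N}.
$$
It is normalized by Dyson's integral [21]. For the principal branch of the power,
$$
\big(1-e^{2\pi\mathrm i(r-x)}\big)^\kappa=|2\sin\pi(r-x)|^\kappa\,e^{\mathrm i\pi\kappa(r-x-1/2)}\,q^{[r,x]} .
$$
Hence the kernel in (2) takes the form
$$
M_p(X,R)=\sqrt\Lambda\;u(X)\Psi_p(X)\;v(R)\Psi_{N-p}(R)\prod_{r\in R,\,x\in X}\big(1-e^{2\pi\mathrm i(r-x)}\big)^\kappa,
$$
where $|u|=|v|=1$ and $\Lambda=\binom Np\mathcal Z_p\mathcal Z_{N-p}/\mathcal Z_N$.

Pair this kernel with the unit vectors $u\Psi_p$ and $v\Psi_{N-p}$. The result is $\sqrt\Lambda$ times the mean of the last product with the weight $\Psi_p^2\Psi_{N-p}^2$. This weight is invariant under a common shift $r\to r+t$ modulo $1$.

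As a function of $\xi=e^{2\pi\mathrm it}$, the shifted product is holomorphic in the unit disc, continuous on its closure, and equal to $1$ at $\xi=0$. Its average over $t$ is therefore $1$. Consequently,
$$
\|\gamma_p\|\ge\Lambda=\binom Np\frac{\Gamma(1+p\kappa)\,\Gamma(1+(N-p)\kappa)}{\Gamma(1+N\kappa)}\ge cN^{p\delta}. \tag{19}
$$
This proves both lower bounds of the theorem for $\kappa\le1/2$.

### 5.2 Nested pairs

Take Yang's pairing state [2] with its pairs nested around the origin. On the sites $\pm1,\dots,\pm2n$, let $\varphi$ be the uniform superposition of the configurations $S\cup(-S)$, where $S\subset\{1,\dots,2n\}$ and $|S|=n$. Let $f$ be the analogous unit vector with $j$ pairs.

If $R$ and $X$ are disjoint and symmetric, reflection exchanges the conditions $r<x$ and $r>x$. Thus $[R,X]=|R||X|/2$ is constant, and the exchange phase drops out. There are $\binom{2n}{n-j}$ remaining configurations, each reached from $\binom{n+j}j$ sets $X$. Therefore, for every $\kappa$,
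$$
\|\gamma_{2j}\|\ge\frac{\binom{2n}{n-j}\binom{n+j}j^2}{\binom{2n}n\binom{2n}j}
=\binom nj\frac{\binom{n+j}j}{\binom{2n}j}\ge2^{-j}\binom nj . \tag{20}
$$

### 5.3 Adjacent systems

Place two states in disjoint intervals and take their product. The phases between the two groups depend only on particle numbers and cancel in (2). Thus
$$
\gamma_p=\bigoplus_j\gamma_j^{(1)}\otimes\gamma_{p-j}^{(2)} . \tag{21}
$$
Put $2\lfloor N/4\rfloor$ particles in the paired state and the others in the Sutherland state. Equations (19)–(21) give $\|\gamma_{2j}\|\ge cN^j$ and $\|\gamma_{2j+1}\|\ge cN^{j+\delta}$. This is the lower bound in (4) for $\kappa\ge1/2$.

Finally, localize the $N$ particles on $N$ fixed sites. Then $\gamma_p$ is a projector of rank $\binom Np$, so $\|\gamma_p\|'\ge cN^{p/2}$. This is the lower bound in (5) for $\kappa\ge1/2$, and the theorem is proved.

## 6. Classification of mid-range order

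As $N\to\infty$, the denominator of each index is $p\ln N+O(1)$. The theorem therefore gives the exact maximal limiting indices:
$$
\max\omega_p=\max\omega_p'=1-\kappa\qquad(0\le\kappa\le1/2), \tag{22}
$$
$$
\max\omega_{2p}=\max\omega_p'=\frac12,\qquad \max\omega_{2p-1}=\frac{p-\kappa}{2p-1}\qquad(1/2\le\kappa\le1). \tag{23}
$$
At $\kappa=0$, these are the Bose values of [4]. At $\kappa=1$, they are the Fermi values (1) together with the bound of [7,8].

Every spectral index between zero and the maximum also occurs. For $0<\tau<1$, put $\lfloor N^\tau\rfloor$ particles in an extremal state and localize the others beside them. By (21), (4), and the monotonicity of $\alpha_p$ in $p$, one has $\omega_p\to\tau\alpha_p/p$.

For $0<\kappa\le1/2$, the Sutherland state attains (22) at all orders and in both norms. So the independence of $p$, which was noted in [4] for long-range order, holds here for the strongest admissible mid-range order. For $\kappa>1/2$, the even indices stay at the Fermi value and only the odd ones depend on $\kappa$. In particular, the largest possible pair eigenvalue grows as $N^{\max\{1,\,2-2\kappa\}}$, up to a possible logarithm at $\kappa=1/2$. This is smaller than the linear interpolation $N^{2-\kappa}$ for every $0<\kappa<1$.

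The relation $\omega_p'=(1+\omega_p)/2$, suggested in [4] by finite-momentum condensates, holds in general as an upper bound on $\omega_p'$, since ${\rm Tr}\,\gamma_p^2\le\|\gamma_p\|\,{\rm Tr}\,\gamma_p$. By (22) and (23), equality in the limit requires $\omega_p\le\max\{0,1-2\kappa\}$.

In conclusion, the exchange phase alone fixes the maximal order indices of particles on a line, whatever the Hamiltonian, temperature, or time evolution. The optimal constants in (4) and (5), and the necessity of the remaining logarithms, are not determined here. They do not affect the limiting indices.
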